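# Best subset selection with heterogeneous signals: A short proof of the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit exact support recovery by best subset selection (BSS) in sparse linear regression with independent Gaussian design. Roy, Tewari and Zhu proved that BSS is model consistent if every nonzero coefficient has magnitude at least $\{2r(\log p)/n\}^{1/2}$ for some $r>1$ and the sparsity $s$ is below a small multiple of $\log p$. Their proof rests on a Gaussian approximation for the maximum spurious correlation. We prove the theorem by completing a square and applying two scalar tail bounds, with no union bound over candidate models. The proof covers every $s=p^{o(1)}$. As a by-product, we show that when $s$ grows like $p^{\alpha}$ and is polynomially smaller than $n$, the threshold of BSS is $r=(1+\sqrt\alpha)^2$.

**Keywords:** Best Subset Selection; Heterogeneous Signals; Model Consistency; Oracle Estimator; Variable Selection.

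## 1 Introduction

Suppose that we observe a design matrix $X\in\mathbb R^{n\times p}$ and a response
$$
Y=X\beta+E, \tag{1.1}
$$
where all entries of $X$ and $E$ are independent standard Gaussian variables. The unknown vector $\beta$ has $s\ge1$ nonzero coordinates, and the goal is to find its support $\mathcal S(\beta)$. An estimator $\widehat{\mathcal S}$ is judged by its probability of error, $\mathbb P_\beta(\widehat{\mathcal S}\ne\mathcal S(\beta))$.

Best subset selection (BSS) returns the $s$ variables that give the smallest residual sum of squares. Wainwright (2009a) and Rahnama Rad (2011) gave sufficient conditions for its consistency under Gaussian design. Guo, Zhu and Fan (2020) and Roy, Tewari and Zhu (2023) treated fixed designs. For very sparse signals, these results identify $\{(\log p)/n\}^{1/2}$ as the required order of the smallest signal, but they do not give the optimal constant.

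The constant was obtained by Roy, Tewari and Zhu (2022), henceforth RTZ. Their main theorem states that BSS succeeds once the smallest signal exceeds $\{2(\log p)/n\}^{1/2}$ by a fixed factor, however large the other signals are. This matches the necessary condition of Fletcher, Rangan and Goyal (2009). RTZ reach the constant by approximating the distribution of the maximum spurious correlation, following Fan, Shao and Zhou (2018). We are not aware of another proof of their theorem.

In this paper, we show that no distributional approximation is needed. Fit least squares on the true support and take one gradient step from that fit. By a deterministic inequality, BSS succeeds whenever the $s$ largest coordinates of the resulting vector, in absolute value, are the true ones. Given $X$, the $j$th coordinate is exactly Gaussian, with mean $\beta_j$ and variance at most about $1/n$. The sharp constant then comes from the bound $(2\log p)^{1/2}$ on the largest of $p$ standard Gaussian variables. The inequality is a form of a known optimality criterion in sparse optimization (Beck and Eldar, 2013; Zhou, 2022). Our contribution is the observation that, applied at the oracle fit, it loses nothing in the constant.

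Section 2 describes the asymptotic regime and recalls the theorem of RTZ. Section 3 states our results and compares the two proofs, and Section 4 concludes. The proofs follow in the supplementary material. Section A there is the entire proof of the main theorem, while Sections B–D concern only the extensions.

**Notation.** We write $[p]=\{1,\dots,p\}$ and let $e_1,\dots,e_p$ be the standard basis of $\mathbb R^p$. The $j$th column of $X$ is $X_j$. For $\mathcal D\subseteq[p]$, the matrix $X_{\mathcal D}$ and the vector $v_{\mathcal D}$ keep the columns and coordinates indexed by $\mathcal D$, and $P_{\mathcal D}$ is the orthogonal projection onto the column space of $X_{\mathcal D}$. The number of nonzero coordinates of $v$ is $\|v\|_0$. We abbreviate $\mathcal S(\beta)$ to $\mathcal S$. All limits are as $p\to\infty$.

## 2 Rare and weak minimum signal regime

As in RTZ, the signal ranges over the class
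$$
\mathcal M_s^a=\Big\{\beta\in\mathbb R^p:\ \|\beta\|_0=s,\ \min_{j\in\mathcal S(\beta)}|\beta_j|\ge a\Big\},
$$
which places no upper bound on the coefficients. For fixed $k\in(0,1)$ and $r>0$, we set
$$
n=\lfloor p^k\rfloor,\qquad u=\Big(\frac{2\log p}{n}\Big)^{1/2},\qquad a=\sqrt r\,u. \tag{2.1}
$$
An estimator is *model consistent* if $\sup_{\beta\in\mathcal M_s^a}\mathbb P_\beta(\widehat{\mathcal S}\ne\mathcal S(\beta))\to0$.

Theorem 4.1 of RTZ asserts that, for a universal constant $C_0>0$, BSS is model consistent whenever $r=1+\delta>1$ and
$$
s<C_0\min\left\{2k,\ \frac{\delta^2}{\{(1+0.75\delta)^{1/2}+(1+0.5\delta)^{1/2}\}^2}\right\}\log p. \tag{2.2}
$$
We will need only $s=p^{o(1)}$, that is, $\log s/\log p\to0$. This follows from (2.2) for any value of $C_0$.

## 3 Best subset selection

For $\mathcal D\subseteq[p]$, let $\mathrm{RSS}(\mathcal D)$ be the minimum of $\|Y-X\theta\|_2^2$ over vectors $\theta$ supported in $\mathcal D$. The BSS estimator is
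$$
\widehat{\mathcal S}_{\rm best}\in\operatorname*{arg\,min}_{\mathcal D\subseteq[p],\ |\mathcal D|=s}\mathrm{RSS}(\mathcal D).
$$
The results below hold for any rule for breaking ties.

### 3.1 Sufficient condition for exact recovery

Our main result contains Theorem 4.1 of RTZ.

**Theorem 3.1.** *Assume (1.1) and (2.1) with $r>1$ and $s=p^{o(1)}$. Then*
$$
\lim_{p\to\infty}\ \sup_{\beta\in\mathcal M_s^a}\mathbb P_\beta\big(\widehat{\mathcal S}_{\rm best}\ne\mathcal S(\beta)\big)=0.
$$

To see where the difficulty lies, think of an orthogonal design. Exchanging a signal of size $a$ for a given null variable improves the fit with probability $p^{-r/2+o(1)}$. Summing over the null variables would therefore require $r>2$. The sum is wasteful because it counts the same downward fluctuation of the signal once for each competitor. The next lemma avoids this by comparing all models at once through a single vector $T$.

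**Lemma 3.2.** *Let $X$ and $Y$ be arbitrary, and let $|\mathcal S|=s$. Suppose that $\lambda>0$ satisfies $\|Xh\|_2^2\ge\lambda\|h\|_2^2$ whenever $\|h\|_0\le2s$. Let $b\in\mathbb R^p$ be the least squares fit supported in $\mathcal S$, and put*
$$
T=b+\lambda^{-1}X^\top(Y-Xb).
$$
*Then every $\mathcal D\subseteq[p]$ of size $s$ satisfies*
$$
\mathrm{RSS}(\mathcal D)-\mathrm{RSS}(\mathcal S)\ \ge\ \lambda\big(\|T_{\mathcal S}\|_2^2-\|T_{\mathcal D}\|_2^2\big). \tag{3.1}
$$
*In particular, $\mathcal S$ is the unique best subset if*
$$
\min_{j\in\mathcal S}|T_j|>\max_{j\notin\mathcal S}|T_j|. \tag{3.2}
$$

The vector $T$ depends on the true support and serves only in the analysis. Under (1.1), the error $T-\beta$ does not involve the values of the nonzero coefficients, which explains why heterogeneity does not harm BSS. The lemma and the theorem are proved in Section A.

**Remark 3.3.** RTZ note that their theorem extends to sub-Gaussian data, and so does Theorem 3.1. It remains true if $X$ and $E$ are independent and each has i.i.d. entries from a fixed sub-Gaussian law with mean zero and variance one. See Section B.

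RTZ also ask whether BSS stays optimal when $s$ grows faster than $\log p$. Theorem 3.1 answers this for $s=p^{o(1)}$. Polynomial growth requires only a sharper bound on the design, which is given in Section C.

**Theorem 3.4.** *Assume (1.1) and (2.1), and let $\log s/\log p\to\alpha\in[0,k)$. If $r>(1+\sqrt\alpha)^2$, then BSS is model consistent.*

### 3.2 Sharpness of the condition

For models that differ from $\mathcal S$ in one variable, inequality (3.1) can nearly be reversed. This gives the following converse, proved in Section D.

**Theorem 3.5.** *Assume (1.1) and (2.1), and let $\log s/\log p\to\alpha\in[0,k)$. Let $\beta\in\mathcal M_s^a$ have all its nonzero coordinates equal to $a$.*

*(i) If $r<(1+\sqrt\alpha)^2$, then $\mathbb P_\beta(\widehat{\mathcal S}_{\rm best}\ne\mathcal S)\to1$.*

*(ii) If $r=1$, then $\liminf_{p\to\infty}\mathbb P_\beta(\widehat{\mathcal S}_{\rm best}\ne\mathcal S)\ge1/2$.*

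Thus the condition $r>1$ in Theorem 3.1 cannot be weakened. For $s=O(\log p)$, part (i) follows from Fletcher, Rangan and Goyal (2009), and RTZ proved part (ii) with $1/10$ in place of $1/2$.

**Comparison with previous literature:** The proof of RTZ groups the competing models by their intersection with $\mathcal S$. In each group, it writes the best fit as the supremum of a self-normalized empirical process. Two approximation lemmas adapted from Fan, Shao and Zhou (2018) couple this supremum to a Gaussian one, and a result of Chernozhukov, Chetverikov and Kato (2014) converts the coupling into a bound in Kolmogorov distance. That bound and several tail probabilities are then summed over the $2^s-1$ groups, which leads to restriction (2.2). Lemma 3.2 replaces the grouping, the approximation and the summation. What remains is a union bound over $p^2$ chi-square variables and $p$ Gaussian variables.

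The ingredients of our argument have precedents. Condition (3.2) is the strict form of the $L$-stationarity of Beck and Eldar (2013), with $L$ set by the smallest sparse eigenvalue. The fact that such a point is a global minimizer appears in Zhou (2022, Theorem 2.2(iii)), and the proof of Lemma 3.2 is essentially the computation given there. Yuan, Li and Zhang (2016) use restricted strong convexity in a related way to study hard thresholding pursuit. Fitting on the true support and then checking an optimality condition is a standard strategy for penalized estimators (Wainwright, 2009b; Zhang, 2010). Bounding sparse eigenvalues through the entries of the Gram matrix is also standard (Foucart and Rauhut, 2013).

Finally, $(1+\sqrt\alpha)^2$ is the familiar boundary for exact recovery of rare and weak signals (Genovese et al., 2012; Butucea et al., 2018). Optimal or nearly optimal recovery by polynomial-time selectors is studied by Ndaoud and Tsybakov (2020) and Ndaoud (2020). Theorems 3.4 and 3.5 show that BSS itself has this boundary, with no upper bound on the signal sizes.

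## 4 Conclusion

The sharp threshold for BSS follows from a deterministic comparison with the rule that keeps the $s$ largest coordinates of a Gaussian vector. With Gaussian noise, the sufficiency proof uses the design only through its near isometry on $2s$-sparse vectors, so it also applies to fixed designs with that property. Lemma 3.2 remains valid for strongly correlated designs, but we do not expect a single sparse eigenvalue to give the sharp constant there.

# Supplementary material

## A Proof of Lemma 3.2 and Theorem 3.1

The argument has three steps:

1. Complete a square to reduce exact recovery to (3.2).
2. Check that $\lambda$ may be taken to be $(1-o(1))n$.
3. Verify (3.2) with a Gaussian tail bound.

The only outside facts used are the Chernoff bounds for $Z\sim\mathsf N(0,1)$ and $V\sim\chi^2_n$ (Wainwright, 2019, Chapter 2):
$$
\mathbb P(|Z|\ge t)\le2e^{-t^2/2}\quad(t>0),\qquad
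\mathbb P(|V/n-1|\ge t)\le2e^{-nt^2/8}\quad(0<t<1). \tag{A.1}
$$

**Step 1: Proof of Lemma 3.2.** The normal equations $X_{\mathcal S}^\top(Y-Xb)=0$ give $T_{\mathcal S}=b_{\mathcal S}$, so $\|b-T\|_2^2=\sum_{j\notin\mathcal S}T_j^2$. Let $\theta$ be supported in $\mathcal D$ and put $h=\theta-b$. Since $\|h\|_0\le2s$ and $X^\top(Y-Xb)=\lambda(T-b)$,
$$
\begin{aligned}
\|Y-X\theta\|_2^2-\|Y-Xb\|_2^2
&=\|Xh\|_2^2-2\lambda h^\top(T-b)\\
&\ge\lambda\big\{\|h\|_2^2-2h^\top(T-b)\big\}\\
&=\lambda\big\{\|\theta-T\|_2^2-\|b-T\|_2^2\big\}\\
&\ge\lambda\Big\{\sum_{j\notin\mathcal D}T_j^2-\sum_{j\notin\mathcal S}T_j^2\Big\}.
\end{aligned}
$$
Minimizing over $\theta$ gives (3.1). Under (3.2), the right side of (3.1) is positive for every $\mathcal D\ne\mathcal S$ of size $s$. This proves the lemma.

**Step 2: The design.** Let $G=X^\top X/n$. For a fixed unit vector $v$, we have $nv^\top Gv\sim\chi_n^2$. Apply (A.1) with $t=n^{-1/4}$ to the $p^2$ unit vectors $e_i$ and $v_{ij}^\pm=(e_i\pm e_j)/\sqrt2$, $i<j$. Since $2G_{ij}=(v_{ij}^+)^\top Gv_{ij}^+-(v_{ij}^-)^\top Gv_{ij}^-$, we obtain
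$$
\max_{i,j}|(G-I)_{ij}|\le n^{-1/4} \tag{A.2}
$$
with probability at least $1-2p^2e^{-\sqrt n/8}$. On this event,
$$
|h^\top(G-I)h|\le n^{-1/4}\|h\|_1^2\le n^{-1/4}\|h\|_0\|h\|_2^2 .
$$
Hence, with $\eta=2sn^{-1/4}$,
$$
(1-\eta)n\|h\|_2^2\le\|Xh\|_2^2\le(1+\eta)n\|h\|_2^2\qquad\text{whenever }\|h\|_0\le2s. \tag{A.3}
$$
As $s=p^{o(1)}$, we have $\eta\to0$. Take $p$ large enough that $\eta<1$.

**Step 3: The noise.** Condition on a design satisfying (A.3), and use Lemma 3.2 with $\lambda=(1-\eta)n$. By (1.1),
$$
T_{\mathcal S}-\beta_{\mathcal S}=(X_{\mathcal S}^\top X_{\mathcal S})^{-1}X_{\mathcal S}^\top E,
\qquad
T_j=\lambda^{-1}X_j^\top(I-P_{\mathcal S})E\quad(j\notin\mathcal S).
$$
The first expression has covariance $(X_{\mathcal S}^\top X_{\mathcal S})^{-1}\preceq\lambda^{-1}I$. The second has variance at most $\|X_j\|_2^2/\lambda^2\le(1+\eta)n/\lambda^2$. Thus every $T_j-\beta_j$ is a centered Gaussian variable with variance at most $1/(\gamma n)$, where $\gamma=(1-\eta)^2/(1+\eta)\to1$. By (A.1) and the definition of $u$,
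$$
\mathbb P_\beta\big(|T_j-\beta_j|\ge xu\mid X\big)\le2p^{-\gamma x^2}\qquad(j\in[p],\ x>0).
$$

Fix $c$ with $1<c<\sqrt r$. Outside an event of conditional probability at most
$$
2p^{1-\gamma c^2}+2s\,p^{-\gamma(\sqrt r-c)^2}, \tag{A.4}
$$
we have $|T_j|<cu$ for all $j\notin\mathcal S$, and $|T_j|>a-(\sqrt r-c)u=cu$ for all $j\in\mathcal S$. Then (3.2) holds and $\widehat{\mathcal S}_{\rm best}=\mathcal S$.

The error probability is therefore at most (A.4) plus $2p^2e^{-\sqrt n/8}$. This bound does not depend on $\beta$. It tends to zero because $\gamma\to1$, $1<c<\sqrt r$, $s=p^{o(1)}$ and $n=\lfloor p^k\rfloor$. ∎

## B Proof of Remark 3.3

We replace (A.1) by Bernstein's inequality (Wainwright, 2019, Chapter 2). If $\bar\xi$ is the average of $n$ independent copies of a centered sub-exponential variable with variance $\sigma^2$, then
$$
\mathbb P(|\bar\xi|\ge t)\le2\exp\{-nt^2/(2\sigma^2+Ct)\}\qquad(t>0),
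$$
where $C>0$ depends only on the law of the variable.

Products of two sub-Gaussian variables are sub-exponential. Applying the inequality to each entry of $G-I$ shows that (A.2), and hence (A.3), holds with probability tending to one. For the coordinates of $z=X^\top E/n$ we have $\sigma^2=1$. Since $u\to0$, this gives $\mathbb P(|z_j|\ge xu)\le2p^{-x^2+o(1)}$ for fixed $x>0$. By union bounds,
$$
\|z\|_\infty\le(1+o_{\mathbb P}(1))u,\qquad\|z_{\mathcal S}\|_\infty=o_{\mathbb P}(u).
$$

Put $d=b-\beta$ and $w=(G-I)d$, so that $X^\top(Y-Xb)/n=z-d-w$. As $d$ is supported in $\mathcal S$, (A.2) gives $\|w\|_\infty\le\eta\|d\|_\infty$. The normal equations read $d_{\mathcal S}=z_{\mathcal S}-w_{\mathcal S}$, and so
$$
\|d\|_\infty\le\|z_{\mathcal S}\|_\infty/(1-\eta)=o_{\mathbb P}(u).
$$
With $\lambda=(1-\eta)n$, we have $T_j=\beta_j+d_j$ on $\mathcal S$ and $T_j=(z_j-w_j)/(1-\eta)$ off $\mathcal S$. Therefore
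$$
\min_{j\in\mathcal S}|T_j|\ge(\sqrt r-o_{\mathbb P}(1))u,\qquad
\max_{j\notin\mathcal S}|T_j|\le(1+o_{\mathbb P}(1))u.
$$
All these bounds are uniform over $\mathcal M_s^a$, and Lemma 3.2 completes the proof. ∎

## C Proof of Theorem 3.4

Only Step 2 of Section A and the choice of $c$ change. We use Theorem II.13 of Davidson and Szarek (2001): for $m\le n$ and $t>0$, with probability at least $1-2e^{-t^2/2}$, all singular values of an $n\times m$ standard Gaussian matrix lie within $\sqrt m+t$ of $\sqrt n$.

Take $m=2s$ and $t=(6s\log p)^{1/2}$, and put
$$
\eta=3\,\frac{(2s)^{1/2}+(6s\log p)^{1/2}}{\sqrt n}. \tag{C.1}
$$
Since $\alpha<k$, this tends to zero at a polynomial rate in $p$. A union bound over the at most $p^{2s}$ sets of $2s$ columns shows that, for large $p$, (A.3) holds with probability at least $1-2p^{-s}$.

Step 3 uses no property of $X$ other than (A.3). Choose $1<c<\sqrt r-\sqrt\alpha$. Then both terms of (A.4) tend to zero. ∎

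## D Proof of Theorem 3.5

There are two steps:

1. Find a condition under which one exchange of variables improves on $\mathcal S$.
2. Evaluate both sides of that condition up to $o_{\mathbb P}(1)$.

Let $\eta$ be as in (C.1), so that (A.3) holds with probability tending to one.

**Step 1.** We use the exchange argument of Beck and Eldar (2013, Section 2.4). Put $R=Y-Xb=(I-P_{\mathcal S})E$, $g=X^\top R$ and $\Lambda=(1+\eta)n$. For $i\in\mathcal S$ and $j\notin\mathcal S$, let $h=-b_ie_i+(g_j/\Lambda)e_j$. The vector $b+h$ is supported in $\mathcal D=(\mathcal S\setminus\{i\})\cup\{j\}$. Since $g_i=0$, (A.3) gives
$$
\mathrm{RSS}(\mathcal D)-\mathrm{RSS}(\mathcal S)\le\|Xh\|_2^2-2g^\top h\le\Lambda b_i^2-g_j^2/\Lambda.
$$
Hence, under (A.3), BSS fails if for some $i\in\mathcal S$
$$
\sqrt n\,|b_i|<M:=\frac{\sqrt n}{\Lambda}\max_{j\notin\mathcal S}|g_j|. \tag{D.1}
$$

**Step 2.** Recall that the maximum of $m$ independent standard Gaussian variables, or of their absolute values, is $(2\log m)^{1/2}+o_{\mathbb P}(1)$ as $m\to\infty$. Given $(X_{\mathcal S},E)$, the variables $g_j/\|R\|_2$, $j\notin\mathcal S$, are independent and standard Gaussian. Also $\|R\|_2^2\sim\chi^2_{n-s}$, so $\|R\|_2/\sqrt n=1+O_{\mathbb P}(s/n+n^{-1/2})$. This error and $\eta$ are both polynomially small, and therefore
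$$
M=(2\log p)^{1/2}+o_{\mathbb P}(1). \tag{D.2}
$$

Next, $W=(X_{\mathcal S}^\top X_{\mathcal S})^{-1/2}X_{\mathcal S}^\top E$ is a standard Gaussian vector indexed by $\mathcal S$ and independent of $X$. We have $\sqrt n(b_{\mathcal S}-\beta_{\mathcal S})=AW$ with $A=(X_{\mathcal S}^\top X_{\mathcal S}/n)^{-1/2}$. Under (A.3) with $\eta\le1/2$, the operator norm of $A-I$ is at most $\eta$. Given such an $X$, each coordinate of $(A-I)W$ is a centered Gaussian variable with variance at most $\eta^2$. By (A.1) and a union bound, $\|(A-I)W\|_\infty=O_{\mathbb P}(\eta\sqrt{\log p})=o_{\mathbb P}(1)$. Thus, uniformly in $i\in\mathcal S$,
$$
\sqrt n\,b_i=(2r\log p)^{1/2}+W_i+o_{\mathbb P}(1). \tag{D.3}
$$

For part (i), let $i$ minimize $W_i$. Then $W_i/(2\log p)^{1/2}\to-\sqrt\alpha$ in probability. This follows from the fact on Gaussian maxima if $\alpha>0$, and from (A.1) and a union bound if $\alpha=0$. By (D.2) and (D.3), $\sqrt n|b_i|/M\to|\sqrt r-\sqrt\alpha|$ in probability. The limit is less than one because $\sqrt r<1+\sqrt\alpha$ and $\alpha<1$. So (D.1) holds with probability tending to one.

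For part (ii), let $i$ be the smallest element of $\mathcal S$. With $r=1$, (D.2) and (D.3) give $\sqrt n|b_i|-M=W_i+o_{\mathbb P}(1)$, where $W_i\sim\mathsf N(0,1)$. So (D.1) holds for this $i$ with probability tending to $1/2$. ∎
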